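\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Threshold solutions for the Hartree equation: a short proof]{Threshold solutions for the Hartree equation:\\ a short proof by one monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arora and Roudenko on radial solutions of the focusing $5$d Hartree equation at the mass-energy threshold. Up to symmetries, such a solution is the standing wave or one of two special solutions $Q^\pm$, unless it scatters in both time directions or blows up in both. We show that a single localized virial functional is monotone along every radial threshold solution. Scattering, blow-up, exponential convergence to the ground state, and the existence and uniqueness of $Q^\pm$ are all derived from it. The proof uses no eigenfunctions of the linearized flow, no approximate solutions, no modulation equations, no profile decomposition, and no scattering theorem below the threshold.
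\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{H}
\begin{cases}
iu_t+\Delta u+V_u\,u=0,\qquad V_u=|x|^{-3}*|u|^2,\qquad t\in\R,\ x\in\R^5,\\
u(0)=u_0\in H^1(\R^5),
\end{cases}
\end{equation}
for the focusing Hartree equation. It is locally wellposed, and its solutions conserve the mass and the energy
\[
M[u]=\int|u|^2,\qquad E[u]=\frac12\int|\nabla u|^2-\frac14Z(u),\qquad\text{where}\quad Z(u)=\int V_u|u|^2;
\]
see \cite{GV,Caz}. By the \emph{symmetries} of \eqref{H} we mean the scaling $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$, phase rotation, time translation, and the time reversal $u\mapsto\bar u(x,-t)$. A solution \emph{scatters} as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ has a limit in $H^1$. The basic global solution that does not scatter is $e^{it}Q$, where the ground state $Q$ is the positive radial $H^1$ solution of
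\begin{equation}\label{Qeq}
-\Delta Q+Q=V_Q\,Q.
\end{equation}

Below the threshold, that is, for $M[u]E[u]<M[Q]E[Q]$, the dichotomy between scattering and blow-up was studied by Gao \& Wu \cite{GW} and by Arora \& Roudenko \cite{AR1}. We are concerned with the case of equality,
\begin{equation}\label{ME}
M[u_0]E[u_0]=M[Q]E[Q].
\end{equation}
Threshold dynamics were first described by Duyckaerts \& Merle \cite{DM} for the energy-critical nonlinear Schr\"odinger equation (NLS), and then by Duyckaerts \& Roudenko \cite{DR} for the $3$d cubic NLS. See \cite{CFR} for other powers and \cite{MWX} for the energy-critical Hartree equation. For \eqref{H}, Arora \& Roudenko \cite{AR} obtained the two theorems below. Zhou \cite{Zhou} treated generalized Hartree equations, including nonradial data, assuming uniqueness and nondegeneracy of the ground state; these assumptions hold for \eqref{H}.

The first theorem provides the special solutions.

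\begin{theorem}\label{thm1}
Equation \eqref{H} has radial solutions $Q^+$ and $Q^-$ with the following properties.
\begin{enumerate}
\item[a.] Both exist for all $t\ge0$ and have mass $M[Q]$ and energy $E[Q]$. For some $e_0,C>0$,
\[
\|Q^\pm(t)-e^{it}Q\|_{H^1}\le Ce^{-e_0t},\qquad t\ge0.
\]
\item[b.] The solution $Q^+$ satisfies $\|\nabla Q^+(t)\|_{L^2}>\|\nabla Q\|_{L^2}$ and blows up at a finite negative time.
\item[c.] The solution $Q^-$ satisfies $\|\nabla Q^-(t)\|_{L^2}<\|\nabla Q\|_{L^2}$, is global, and scatters as $t\to-\infty$.
\end{enumerate}
\end{theorem}

The second theorem is the classification.

\begin{theorem}\label{thm2}
Let $u$ be the solution of \eqref{H} with radial data $u_0\in H^1(\R^5)$ satisfying \eqref{ME}.
\begin{enumerate}
\item[a.] If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}>\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, then $u$ blows up in finite time in both directions, or coincides with $Q^+$ up to the symmetries.
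\item[b.] If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}=\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, then $u$ coincides with $e^{it}Q$ up to the symmetries.
\item[c.] If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, then $u$ is global. It scatters in both directions, or coincides with $Q^-$ up to the symmetries.
\end{enumerate}
\end{theorem}

The proofs in \cite{AR,Zhou} follow the scheme of \cite{DM,DR}. One finds the real eigenvalues of the linearized flow, proves that the eigenfunctions are smooth and decay, and builds $Q^\pm$ from approximate solutions of arbitrarily high order. Nonscattering solutions in case (c) are shown to be precompact, by a profile decomposition and the scattering theorem below the threshold. Modulation and virial arguments then give exponential convergence, and a bootstrap on the rate gives uniqueness. In a related problem, Yang, Zeng \& Zhang \cite{YZZ} replace the approximate solutions by a stable manifold construction, which still rests on the spectral decomposition. The recent work of Chen \& Wang \cite{CW} on the energy-critical NLS also relies on the hyperbolic structure of the linearized flow, on profiles, and on scattering below the threshold.

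Our aim is to prove both theorems without these tools. We work with the functional
\[
P_R(u)=2\Im\int\frac{\bar u\;x\cdot\nabla u}{\sqrt{1+|x|^2/R^2}}\,dx
\]
for one large $R$, which is the same for all solutions. There are two main points.

First, by Newton's theorem the force exerted by a radial solution is $O(|x|^{-4})$. In dimension five this is weak enough to be absorbed by the positive linear terms in the virial identity. Hence $P_R$ is monotone along threshold solutions, with no error term (Proposition \ref{prop:virial}). Away from the ground state this gives a Riccati inequality in case (a). In case (c) it gives a global-in-time weighted $H^1$ bound, from which scattering follows by one Strichartz estimate.

Second, the same identity proves uniqueness. We subtract the virial identities of two solutions converging to $Q$, and integrate between consecutive zeros of the right-hand side (Proposition \ref{prop:unique}). The only information about the linearization that this requires is the coercivity of the linearized energy.

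Several other ingredients are borrowed. Localized virial identities for radial blow-up go back to Ogawa \& Tsutsumi \cite{OT}, and the use of a differential inequality for the virial alone, without the variance, is as in Boulenger \& Lenzmann \cite{BL}. Applying the sharp Gagliardo--Nirenberg inequality to a localization of $u$ inside a virial--Morawetz estimate is the idea of Dodson \& Murphy \cite{DoM}, adapted to Hartree equations by Arora \cite{A}. Those papers work below the threshold, retain an error term, and conclude through a scattering criterion. From \cite{DM,DR} we take the comparison of the localized virial identity with its value at $Q$, and the use of the almost conservation of the linearized energy. Our coercivity proof follows Weinstein \cite{W}, with a variant of the ODE arguments for nondegeneracy of Lenzmann \cite{L} and Wei \& Winter \cite{WW}. Finally, Combet \cite{Co} constructed a special solution of the generalized KdV equation as a weak limit at exit times, without eigenfunctions, and we obtain $Q^\pm$ in the same way.

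Radial symmetry is essential to our argument. Also, we do not identify the optimal rate $e_0$ as an eigenvalue, which is not part of the statement of Theorem \ref{thm1}.

Section \ref{S:lin} lists the results that we quote and proves coercivity. Section \ref{S:virial} establishes the monotonicity formula, and Section \ref{S:conv} deduces the forward dynamics of threshold solutions. Theorem \ref{thm1} is proved in Section \ref{S:special} and Theorem \ref{thm2} in Section \ref{S:unique}.

\smallskip
\textbf{Notation.} Let $H$ be the space of radial functions in $H^1(\R^5;\C)$, regarded as a real Hilbert space. All solutions below take values in $H$. We write $\|\cdot\|_p$ for the $L^p$ norm and
\[
\|f\|^2=\|f\|_2^2+\|\nabla f\|_2^2,\qquad (f,g)=\Re\int f\bar g,\qquad m_f(r)=\int_{|y|<r}|f(y)|^2\,dy.
\]
Throughout, $r=|x|$ and $\mu=M[Q]$. A prime on a functional or map defined on $H$ denotes its real Fr\'echet derivative. The notation $X\lesssim Y$ means $X\le CY$ for a constant $C>0$.

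\section{The equation around $Q$}\label{S:lin}

\subsection{Known results and local theory}
Besides the conservation laws and the inequalities of Sobolev, Hardy ($\|f/r\|_2\le\frac23\|\nabla f\|_2$) and Hardy--Littlewood--Sobolev (HLS), we quote four facts.

\smallskip
\emph{The ground state} (\cite{AR1}, following \cite{Lieb}; see also \cite{MS}). The function $Q$ is smooth and positive, $Q$ and $\nabla Q$ decay exponentially, $\|\nabla Q\|_2^2=3\mu$ and $Z(Q)=4\mu$. For $f\in H$,
\begin{equation}\label{GN}
3Z(f)\le4\,\frac{\|f\|_2\|\nabla f\|_2}{\|Q\|_2\|\nabla Q\|_2}\,\|\nabla f\|_2^2,
\end{equation}
with equality only if $f=cQ(\lambda\,\cdot)$ for some $c\in\C$ and $\lambda>0$.

\smallskip
\emph{Newton's theorem} \cite[Theorem 9.7]{LL}. For $f\in H$ one has $V_f(x)=\int\max(r,|y|)^{-3}|f(y)|^2dy$. Therefore
\begin{equation}\label{Newton}
V_f\le\frac{M[f]}{r^3},\qquad \partial_rV_f=-\frac{3m_f}{r^4},\qquad Z(f)=2\int\frac{m_f}{r^3}|f|^2.
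\end{equation}

\emph{Radial compactness} \cite{St}. The embedding $H\subset L^{20/7}$ is compact. By HLS, the quadrilinear form defining $Z$ is bounded on $L^{20/7}$. So $Z$ and $h\mapsto Z''(Q)(h,h)$ are weakly sequentially continuous on $H$.

\smallskip
\emph{The endpoint Strichartz estimate} \cite{KT}. Uniformly in the interval $I$,
\begin{equation}\label{Str}
\Big\|\int_Ie^{-it\Delta}F(t)\,dt\Big\|\lesssim\|F\|_{L^2(I;W^{1,10/7})}.
\end{equation}

We need the local theory in the following form.

\begin{lemma}\label{lem:local}
For every $B>0$ there is $\tau>0$ such that the solution map $u_0\mapsto u$ is defined and $C^2$ from $\{u_0\in H:\|u_0\|<B\}$ to $C([-\tau,\tau];H)$, with bounded first and second derivatives. Moreover, a bounded, weakly continuous, $H$-valued distributional solution of \eqref{H} is continuous in $H$.
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities give
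\begin{equation}\label{mult}
\|Wg\|_{W^{1,10/7}}\lesssim\big(\|W\|_5+\|\nabla W\|_{5/2}\big)\|g\|,
\end{equation}
and HLS gives
\begin{equation}\label{pot}
\|W\|_5+\|\nabla W\|_{5/2}\lesssim\|f_1f_2\|_{5/3}\lesssim\|f_1\|\,\|f_2\|\qquad\text{for } W=|x|^{-3}*(f_1f_2).
\end{equation}
By \eqref{Str}, Duhamel's formula therefore reads $u=e^{it\Delta}u_0+\mathcal T(u,u,u)$, where $\mathcal T$ is real trilinear from $L^\infty([-\tau,\tau];H)$ to $C([-\tau,\tau];H)$ and has norm $O(\tau^{1/2})$. This proves the last assertion. For small $\tau$, the derivative of $u\mapsto\mathcal T(u,u,u)$ has norm at most $1/2$ on the ball of radius $2B$. The contraction principle and the implicit function theorem give the rest.
\end{proof}

In particular, a solution can be continued as long as it stays bounded in $H$. From now on $\tau$ is the time corresponding to $B=\|Q\|+2$. Let
\[
\cO=\{zQ:z\in\C,\ |z|=1\},\qquad d(f)=\min_{g\in\cO}\|f-g\|.
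\]
By Lemma \ref{lem:local} there is $C_0\ge1$ such that, whenever $|z|=1$ and $\|u(t)-zQ\|\le1$,
\begin{equation}\label{Lip}
\|u(t+s)-ze^{is}Q\|\le C_0\|u(t)-zQ\|,\qquad|s|\le\tau.
\end{equation}
Using this in both time directions, we find that if $d(u(t))\le1/C_0$, then
\begin{equation}\label{compare}
C_0^{-1}d(u(t))\le d(u(t+s))\le C_0\,d(u(t)),\qquad|s|\le\tau.
\end{equation}

To remove the phase near $\cO$ we use the explicit map
\[
\Pi f=e^{-i\theta}f,\qquad\theta=\arg\int Qf.
\]
On the set $\{d(f)<\sqrt\mu/2\}$ we have $|\int Qf|\ge\mu/2$, so $\Pi$ is smooth there, with bounded derivatives. It satisfies $\Pi(zf)=\Pi f$ for $|z|=1$, and
\begin{equation}\label{gauge}
\Im\int Q\,\Pi f=0,\qquad d(f)\le\|\Pi f-Q\|\lesssim d(f).
\end{equation}

\subsection{The threshold set}
Define
\[
\Sigma=\{f\in H:M[f]=M[Q],\ E[f]=E[Q]\},\qquad
\Sigma^\pm=\{f\in\Sigma:\pm(\|\nabla f\|_2-\|\nabla Q\|_2)>0\},
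\]
and let $K(f)=4\|\nabla f\|_2^2-3Z(f)$. Since $K(Q)=0$, the condition $E[f]=E[Q]$ gives
\begin{equation}\label{KSigma}
K(f)=2\big(\|\nabla Q\|_2^2-\|\nabla f\|_2^2\big)=Z(Q)-Z(f),\qquad f\in\Sigma.
\end{equation}

\begin{lemma}\label{lem:var}
If $f_n\in\Sigma$ and $K(f_n)\to0$, then $d(f_n)\to0$.
\end{lemma}

\begin{proof}
By \eqref{KSigma}, $\|f_n\|\to\|Q\|$, and every weak subsequential limit $f$ satisfies $Z(f)=Z(Q)$, $\|f\|_2\le\|Q\|_2$ and $\|\nabla f\|_2\le\|\nabla Q\|_2$. By \eqref{GN} both inequalities are equalities, and $f$ is an optimizer. Hence $f\in\cO$ and the convergence is strong.
\end{proof}

It follows that $\Sigma$ is the disjoint union of $\Sigma^-$, $\cO$ and $\Sigma^+$. The flow preserves $\Sigma$ and $\cO$, and hence, by continuity, each of $\Sigma^\pm$. Solutions in $\Sigma^-$ are bounded in $H$, so they are global.

\subsection{Coercivity of the linearized energy}
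The action $S=E+\frac12M$ is a continuous polynomial on $H$, and $S'(Q)=0$ by \eqref{Qeq}. For $h=h_1+ih_2$ we have
\begin{equation}\label{Taylor}
S(Q+h)=S(Q)+\Phi(h)+O(\|h\|^3)\qquad(\|h\|\le1),
\end{equation}
where
\begin{gather*}
\Phi(h)=\tfrac12\|h\|^2-\tfrac18Z''(Q)(h,h)=\tfrac12(L_+h_1,h_1)+\tfrac12(L_-h_2,h_2),\\
L_-v=-\Delta v+v-V_Qv,\qquad L_+v=L_-v-2\big(|x|^{-3}*(Qv)\big)Q.
\end{gather*}
Put $\Lambda Q=2Q+x\cdot\nabla Q$. Equation \eqref{Qeq}, and the derivative at $\lambda=1$ of the equation for $\lambda^2Q(\lambda x)$, give
\begin{equation}\label{Lids}
L_-Q=0,\qquad L_+Q=2(\Delta Q-Q),\qquad L_+\Lambda Q=-2Q.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $v\in H$ be real. If $L_-v=0$, then $v\in\R Q$. If $L_+v=0$, then $v=0$.
\end{lemma}

\begin{proof}
In both cases $v$ is smooth by elliptic regularity. We use the identity
\[
QL_-v=-\dv\big(Q^2\nabla(v/Q)\big).
\]
If $L_-v=0$, then $r^4Q^2\partial_r(v/Q)$ is constant. It vanishes at $r=0$, so $v\in\R Q$.

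Suppose that $L_+v=0$. Since $\Lambda Q(0)>0$, there is $c\in\R$ such that $w=v-c\Lambda Q$ vanishes at the origin. Set
\[
\phi=w/Q,\qquad\psi=-2c-2|x|^{-3}*(Qw).
\]
Replacing $v$ by $-v$ if necessary, we assume $\psi(0)\ge0$. The equation $L_+w=2cQ$ says that $L_-w=-\psi Q$. Since $-\Delta|x|^{-3}=8\pi^2\delta_0$, we obtain
\[
(r^4Q^2\phi')'=r^4Q^2\psi,\qquad(r^4\psi')'=16\pi^2r^4Q^2\phi,\qquad\phi(0)=0.
\]
Two integrations give
\[
\phi(r)=\int_0^r\!\!\int_0^\sigma\frac{s^4Q(s)^2}{\sigma^4Q(\sigma)^2}\psi(s)\,ds\,d\sigma,\qquad
\psi(r)=\psi(0)+16\pi^2\int_0^r\!\!\int_0^\sigma\frac{s^4Q(s)^2}{\sigma^4}\phi(s)\,ds\,d\sigma.
\]
This is a Volterra system with nonnegative, locally bounded kernels. Its unique continuous solution is the limit of the Picard iterates, so $\psi\ge0$ everywhere. But $\int Q^2\psi=-(w,L_-Q)=0$. Hence $\psi=0$, and then successively $\phi=0$, $w=0$, $c=0$ and $v=0$.
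\end{proof}

\begin{proposition}\label{prop:coercive}
For all $h\in H$,
\[
\|h\|^2\lesssim|\Phi(h)|+\Big|\int Qh\Big|^2+|K'(Q)h|^2.
\]
\end{proposition}

\begin{proof}
Let $G=\{h\in H:(Q,h)=(\Delta Q,h)=0\}$. For $h\in G$ and small real $s$, \eqref{GN} gives
\[
Z(Q+sh)\le4\mu\Big(1+\frac{s^2\|h\|_2^2}{\mu}\Big)^{1/2}\Big(1+\frac{s^2\|\nabla h\|_2^2}{3\mu}\Big)^{3/2}=Z(Q)+2s^2\|h\|^2+O(s^4).
\]
Thus $S(Q+sh)\ge S(Q)-O(s^4)$, and so $\Phi\ge0$ on $G$.

Suppose the proposition fails. Then its right-hand side tends to zero along a sequence with $\|h_n\|=1$ and $h_n\rightharpoonup h$. By weak continuity, $\frac18Z''(Q)(h,h)=\frac12$. Hence $h\ne0$ and $\Phi(h)\le0$. Moreover,
\[
\int Qh=0,\qquad K'(Q)h=4(\Delta Q,h)-12(Q,h)=0.
\]
So $h$ belongs to $G$ and minimizes $\Phi$ there. Therefore $L_-h_2=0$, and $L_+h_1=\alpha Q+\beta\Delta Q$ for some $\alpha,\beta\in\R$. Pair the last equation with $Q$ and with $\Lambda Q$. The left-hand sides vanish by \eqref{Lids}, and we get
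\[
0=(\alpha-3\beta)\mu,\qquad0=-\tfrac12(\alpha+3\beta)\mu.
\]
Thus $\alpha=\beta=0$. Lemma \ref{lem:kernel} and $\int Qh_2=0$ now give $h=0$, a contradiction.
\end{proof}

\section{Monotonicity of the localized virial}\label{S:virial}

For $R\ge1$ let
\[
\rho=\Big(1+\frac{r^2}{R^2}\Big)^{1/2},\qquad a=R^2\rho,\qquad P_R(f)=2\Im\int\bar f\,\nabla a\cdot\nabla f.
\]
Then $a'=r/\rho\le R$ and $a''=\rho^{-3}$. In particular $P_R$ is a continuous quadratic form on $H$, with
\begin{equation}\label{Pbound}
|P_R(f)|\le2R\|f\|_2\|\nabla f\|_2.
\end{equation}
Differentiation and convexity give, respectively,
\begin{equation}\label{rho}
R^2\Delta\rho^k=k(k+3)\rho^{k-2}-k(k-2)\rho^{k-4}\quad(k\in\R),\qquad 0\le1-\rho^{-k}\le\frac{kr^2}{2R^2}\quad(k>0).
\end{equation}

For a radial solution, the standard virial identity is
\[
\frac d{dt}P_R(u)=\int4a''|\nabla u|^2-(\Delta^2a)|u|^2+2a'(\partial_rV_u)|u|^2.
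\]
It holds for solutions in $C_tH$ by mollification in $x$, because $\nabla a$ and its derivatives are bounded and $V_uu\in C_tL^2$ by \eqref{pot}. Using \eqref{Newton} and \eqref{rho}, we rewrite it as
\begin{equation}\label{virial}
\frac d{dt}P_R(u)=K_R(u),
\end{equation}
where
\begin{equation}\label{KR}
K_R(f)=\int\frac4{\rho^3}|\nabla f|^2+\frac1{R^2}\Big(\frac8{\rho^3}+\frac{12}{\rho^5}+\frac{15}{\rho^7}\Big)|f|^2-\frac{6m_f}{\rho\,r^3}|f|^2.
\end{equation}
For $R=\infty$ this formula gives $K_\infty=K$. Both $P_R$ and $K_R$ are invariant under phase rotation. Applying \eqref{virial} to $e^{it}Q$ shows that $K_R(Q)=0$.

The main result of this section is the following.

\begin{proposition}\label{prop:virial}
For every sufficiently large $R<\infty$, with constants depending on $R$,
\begin{align}
-K_R(f)&\gtrsim\min\{d(f),1\}\,\|f\|^2&&\text{for all }f\in\Sigma^+,\label{Kplus}\\
K_R(f)&\gtrsim\min\{d(f),1\}\,\|\rho^{-3/2}f\|^2&&\text{for all }f\in\Sigma^-.\label{Kminus}
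\end{align}
\end{proposition}

\subsection{Near the ground state}
The next lemma compares two points of $\Sigma$. It will be used again for uniqueness.

\begin{lemma}\label{lem:near}
There are $\varepsilon_0\in(0,1)$ and $R_0\ge1$ such that the following holds, uniformly in $R_0\le R\le\infty$. If $f,g\in\Sigma$ and $d(f),d(g)\le\varepsilon_0$, then $w=\Pi f-\Pi g$ satisfies
\begin{equation}\label{twopoint}
\|w\|^2\lesssim|\Phi(w)|+|K_R(f)-K_R(g)|^2.
\end{equation}
If $f\in\Sigma^\pm$ and $d(f)\le\varepsilon_0$, then
\begin{equation}\label{Knear}
\mp K_R(f)\gtrsim d(f).
\end{equation}
\end{lemma}

\begin{proof}
The functional $K_R$ is the sum of a quadratic and a quartic form, both bounded on $H$ uniformly in $R\ge1$. For the quartic form this follows from Hardy's inequality, since $|x|^{-3}\le|x|^{-2}|y|^{-1}$ when $|y|<|x|$. So $K_R''$ is bounded near $Q$, uniformly in $R$. Differentiating \eqref{KR} at $Q$ and using the inequality in \eqref{rho}, we also get
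\[
|K_R'(Q)h-K'(Q)h|\lesssim R^{-2}\big(\|r^2\nabla Q\|_2+\|Q\|_2+\|Q/r\|_2\big)\|h\|\lesssim R^{-2}\|h\|.
\]
By phase invariance and \eqref{gauge}, it follows that
\begin{equation}\label{Kdiff}
K_R(f)-K_R(g)=K'(Q)w+O\big((\varepsilon_0+R^{-2})\|w\|\big).
\end{equation}
Next, $\Im\int Qw=0$. Since $f$ and $g$ have equal mass, $(\Pi f+\Pi g,w)=0$, and so $\Re\int Qw=O(\varepsilon_0\|w\|)$. Proposition \ref{prop:coercive} now gives \eqref{twopoint}, once $\varepsilon_0$ and $R_0^{-1}$ are small enough to absorb the errors.

Take $g=Q$. Then $\Phi(w)=O(\|w\|^3)$ by \eqref{Taylor}, because $S(\Pi f)=S(Q)$. After decreasing $\varepsilon_0$, \eqref{twopoint} with $R=\infty$ gives $d(f)\le\|w\|\lesssim|K(f)|$. By \eqref{Kdiff}, used for $R$ and for $\infty$,
\[
|K_R(f)-K(f)|\le C(\varepsilon_0+R^{-2})\|w\|\le\tfrac12|K(f)|
\]
if $\varepsilon_0$ and $R_0^{-1}$ are small. Since $\mp K>0$ on $\Sigma^\pm$, this proves \eqref{Knear}.
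\end{proof}

\subsection{Proof of Proposition \ref{prop:virial}}
If $d(f)\le\varepsilon_0$, both estimates follow from \eqref{Knear}. So let $f\in\Sigma$ with $d(f)\ge\varepsilon_0$. By Lemma \ref{lem:var} and \eqref{KSigma}, there is $\eta\in(0,\frac12)$, independent of $f$ and $R$, such that
\[
\big|\|\nabla f\|_2-\|\nabla Q\|_2\big|\ge2\eta\|\nabla Q\|_2.
\]

Suppose first that $f\in\Sigma^+$. Then $-K(f)\gtrsim\|f\|^2$ by \eqref{KSigma}. By \eqref{rho}, \eqref{KR}, the bound $m_f\le\mu$ and Hardy's inequality,
\[
K_R(f)-K(f)\le\frac{35\mu}{R^2}+\frac{3\mu}{R^2}\int\frac{|f|^2}r\lesssim\frac{\|f\|^2}{R^2}.
\]
The implied constants do not depend on $R$, so \eqref{Kplus} holds for large $R$.

Now suppose that $f\in\Sigma^-$, and set $v=\rho^{-3/2}f$. Apply the identity
\[
\|\nabla(\chi f)\|_2^2=\int\chi^2|\nabla f|^2-\chi(\Delta\chi)|f|^2
\]
with $\chi=\rho^{-3/2}$. By \eqref{rho},
\begin{equation}\label{gradv}
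4\|\nabla v\|_2^2=\int\frac4{\rho^3}|\nabla f|^2+\frac1{R^2}\Big(\frac9{\rho^5}+\frac{21}{\rho^7}\Big)|f|^2.
\end{equation}
The quadratic part of $K_R(f)$ is therefore
\begin{equation}\label{quadratic}
4\|\nabla v\|_2^2+\frac1{R^2}\int\Big(8+\frac3{\rho^2}-\frac6{\rho^4}\Big)|v|^2\ge4\|\nabla v\|_2^2+\frac5{R^2}\|v\|_2^2.
\end{equation}
For the quartic part, note that $m_v\ge\rho^{-3}m_f$ because $\rho$ is increasing, and that $\rho^2-\rho^{-3}\le5r^2/(2R^2)$. By \eqref{Newton} and Hardy's inequality,
\begin{equation}\label{quartic}
\begin{aligned}
\int\frac{6m_f}{\rho\,r^3}|f|^2-3Z(v)&\le6\int(\rho^2-\rho^{-3})\frac{m_f}{r^3}|v|^2\le\frac{15\mu}{R^2}\int\frac{|v|^2}r\\
&\le\frac{10\mu}{R^2}\|v\|_2\|\nabla v\|_2\le\frac{5\mu}R\Big(\|\nabla v\|_2^2+\frac{\|v\|_2^2}{R^2}\Big).
\end{aligned}
\end{equation}
Finally, $\|v\|_2\le\|Q\|_2$, and \eqref{gradv} gives
\[
\|\nabla v\|_2^2\le\|\nabla f\|_2^2+8\mu R^{-2}\le(1-\eta)^2\|\nabla Q\|_2^2
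\]
for large $R$. So $4\|\nabla v\|_2^2-3Z(v)\ge4\eta\|\nabla v\|_2^2$ by \eqref{GN}. Together with \eqref{quadratic} and \eqref{quartic}, this yields
\[
K_R(f)\ge\Big(4\eta-\frac{5\mu}R\Big)\Big(\|\nabla v\|_2^2+\frac{\|v\|_2^2}{R^2}\Big),
\]
which proves \eqref{Kminus} for large $R$. \qed

\smallskip
For the rest of the paper we fix a finite $R\ge R_0$ for which Proposition \ref{prop:virial} holds.

\section{Convergence to $Q$}\label{S:conv}

For a solution $u$ in $\Sigma^\pm$ we write
\[
d(t)=d(u(t)),\qquad p(t)=\pm P_R(u(t)).
\]
By \eqref{virial} and Proposition \ref{prop:virial}, $p'=-|K_R(u)|<0$ in both cases. We call $u$ \emph{trapped} if it exists for all $t\ge0$ and $\liminf_{t\to\infty}d(t)=0$. The goal of this section is the following dichotomy.

\begin{proposition}\label{prop:dichotomy}
There is $e_0>0$ such that the following holds for every maximal solution $u$ in $\Sigma^\pm$.
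\begin{enumerate}
\item[(i)] If $u$ is trapped, then there are $\theta\in\R$ and $C>0$ such that
\[
\|u(t)-e^{i(t+\theta)}Q\|\le Ce^{-e_0t},\qquad t\ge0,
\]
and the time reversal of $u$ is not trapped.
\item[(ii)] If $u$ is not trapped, then it blows up in finite positive time in the case of $\Sigma^+$, and scatters as $t\to+\infty$ in the case of $\Sigma^-$.
\end{enumerate}
\end{proposition}

\subsection{Exponential convergence}
We prove the decay estimate on finite intervals, as this form is needed in Section \ref{S:special}.

\begin{lemma}\label{lem:decay}
There are $\varepsilon_1\in(0,\varepsilon_0)$ and $e_0,C_1>0$ with the following property. Let $u$ be a solution in $\Sigma^\pm$ on $[t_0,t_1+\tau]$, with $d(t_0)\le\varepsilon_1$ and $p(t_1+\tau)\ge0$. Then
\begin{equation}\label{decay}
d(t)\le C_1e^{-e_0(t-t_0)}d(t_0),\qquad t_0\le t\le t_1.
\end{equation}
\end{lemma}

\begin{proof}
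Since $p$ decreases, it is nonnegative on $[t_0,t_1+\tau]$. Let $t\in[t_0,t_1]$ be a time with $d(t)\le\varepsilon_0/C_0$. By \eqref{compare}, $d(t)/C_0\le d\le\varepsilon_0$ on $[t,t+\tau]$. Using \eqref{Knear}, and the fact that $P_R$ is locally Lipschitz and vanishes on $\cO$, we get
\[
d(t)\lesssim\int_t^{t+\tau}(-p')\,ds\le p(t)\lesssim d(t)\lesssim-p'(t).
\]
So at such times $p$ is comparable to $d$, and $p'\le-e_0p$ for a fixed $e_0>0$. This gives \eqref{decay}, with a fixed $C_1\ge1$, for as long as $d$ stays at most $\varepsilon_0/C_0$. Take $\varepsilon_1=\varepsilon_0/(2C_0C_1)$. Then \eqref{decay} keeps $d$ at most $\varepsilon_0/(2C_0)$, so by continuity it holds on all of $[t_0,t_1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}(i)]
The function $p$ is strictly decreasing and tends to zero along a sequence $t_n\to\infty$. Hence $p>0$ on the whole lifespan. Time reversal changes the sign of $p(0)$, so the reversed solution is not trapped.

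Choose $t_0$ with $d(t_0)\le\varepsilon_1$. Lemma \ref{lem:decay} applies for every $t_1\ge t_0$, so $d(t)\le Ce^{-e_0t}$. For each integer $j\ge0$ choose $z_j$ with $|z_j|=1$ and $\|u(j\tau)-z_je^{ij\tau}Q\|=d(j\tau)$. For large $j$, \eqref{Lip} gives
\[
\|u(t)-z_je^{it}Q\|\le Ce^{-e_0j\tau},\qquad j\tau\le t\le(j+1)\tau.
\]
Taking $t=(j+1)\tau$, we get $|z_{j+1}-z_j|\le Ce^{-e_0j\tau}$. So $z_j$ converges at this rate to some $e^{i\theta}$, and the estimate follows.
\end{proof}

\subsection{Blow-up and scattering}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}(ii)]
Suppose that $u$ exists for all $t\ge0$ and is not trapped. Then $\inf_{t\ge0}d(t)>0$. In this proof the constants may depend on that infimum.

If $u$ is in $\Sigma^+$, then \eqref{Kplus}, \eqref{Pbound} and $M[u]=\mu$ give
\[
-p'\gtrsim\|u\|^2\gtrsim1+p^2,\qquad t\ge0.
\]
This is impossible, because $\arctan p$ is bounded. So a solution in $\Sigma^+$ that is not trapped blows up in finite positive time.

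If $u$ is in $\Sigma^-$, then $p$ is bounded by \eqref{Pbound}. Integrating \eqref{Kminus} in time, we obtain
\begin{equation}\label{LED}
\int_0^\infty\|\rho^{-3/2}u(t)\|^2\,dt<\infty.
\end{equation}
Let $W=\rho^{3/2}V_u$. We claim that $\|W\|_5+\|\nabla W\|_{5/2}\lesssim1$ uniformly in $t$. On $\{r\le1\}$ this follows from \eqref{pot}. On $\{r\ge1\}$, \eqref{Newton} gives $W\lesssim r^{-3/2}$ and $|\nabla W|\lesssim r^{-5/2}$, and these functions belong to $L^5$ and $L^{5/2}$ there, respectively. By \eqref{mult},
\[
\|V_uu\|_{W^{1,10/7}}=\|W\rho^{-3/2}u\|_{W^{1,10/7}}\lesssim\|\rho^{-3/2}u\|.
\]
So $V_uu\in L^2([0,\infty);W^{1,10/7})$ by \eqref{LED}. Duhamel's formula and \eqref{Str} show that $e^{-it\Delta}u(t)$ is Cauchy in $H$ as $t\to\infty$.
\end{proof}

\section{Special solutions}\label{S:special}

In view of Proposition \ref{prop:dichotomy}, Theorem \ref{thm1} reduces to the next statement.

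\begin{proposition}\label{prop:exist}
Each of $\Sigma^+$ and $\Sigma^-$ contains a trapped solution.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Threshold data close to $Q$.} Fix the sign. For $\lambda>0$ with $\pm(\lambda-1)>0$, and for $b\ge0$, let
\[
f=e^{\pm ib|x|^2}\lambda^{5/2}Q(\lambda x).
\]
Then $M[f]=\mu$, $Z(f)=\lambda^3Z(Q)$, $\pm P_R(f)=4b\int r^2\rho^{-1}|f|^2\ge0$, and
\[
E[f]-E[Q]=2b^2\lambda^{-2}\|rQ\|_2^2-\frac\mu2(\lambda-1)^2(2\lambda+1).
\]
Choose $b$ so that this vanishes. Then $f\in\Sigma^\pm$ by \eqref{KSigma}, and $b\to0$ as $\lambda\to1$. We thus obtain $f_n\in\Sigma^\pm$ with $f_n\to Q$ in $H$, $d(f_n)<\varepsilon_1$ and $\pm P_R(f_n)\ge0$.

\smallskip
\textbf{Step 2:} \emph{Exit times.} The solution with data $f_n$ reaches $d=\varepsilon_1$ at some negative time. Otherwise it would be bounded, hence defined for all $t\le0$. Lemma \ref{lem:decay} with $t_1=-\tau$ and $t_0\to-\infty$ would then give $d(-\tau)=0$, which is impossible in $\Sigma^\pm$.

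After translating time, we have solutions $u_n$ in $\Sigma^\pm$ on intervals $[0,T_n]$, with $d(u_n(0))=\varepsilon_1$ and $u_n(T_n)=f_n$. Since $d(f_n)\to0$, iterating \eqref{compare} shows that $T_n\to\infty$. By Lemma \ref{lem:decay},
\begin{equation}\label{uniform}
d(u_n(t))\le C_1\varepsilon_1e^{-e_0t},\qquad0\le t\le T_n-\tau.
\end{equation}

\smallskip
\textbf{Step 3:} \emph{The limit.} On $[0,T_n-\tau]$ the functions $u_n$ are uniformly bounded in $H$, and $\partial_tu_n$ are uniformly bounded in $H^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t\ge0$, where $u$ is bounded and weakly continuous. For each $t$ the convergence is strong in $L^{20/7}$, so $V_{u_n}u_n\to V_uu$ in $L^{20/13}$ by HLS. By dominated convergence $u$ solves \eqref{H}, and $u\in C([0,\infty);H)$ by Lemma \ref{lem:local}.

Since $\cO$ is compact, $d$ is weakly sequentially lower semicontinuous. So \eqref{uniform} gives $d(u(t))\to0$ as $t\to\infty$. The conservation laws then force $u(t)\in\Sigma$. Finally, \eqref{KSigma}, the weak continuity of $Z$, and \eqref{Knear} for $K_\infty=K$ give
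\[
\mp K(u(0))=\lim_{n\to\infty}\mp K(u_n(0))\gtrsim\varepsilon_1>0.
\]
Hence $u$ lies in $\Sigma^\pm$, and it is trapped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take a trapped maximal solution $u$ in $\Sigma^\pm$ and set $Q^\pm=e^{-i\theta}u$, with $\theta$ given by Proposition \ref{prop:dichotomy}(i). This gives (a) and the gradient inequalities. The time reversal of $Q^\pm$ is not trapped, and Proposition \ref{prop:dichotomy}(ii), applied to it, gives the rest of (b) and (c).
\end{proof}

\section{Uniqueness and classification}\label{S:unique}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Two trapped solutions that both lie in $\Sigma^+$, or both lie in $\Sigma^-$, agree up to a time translation and a phase rotation.
\end{proposition}

\begin{proof}
Let $u$ and $\tilde u$ be the two solutions, and let $\varepsilon>0$ be small. All implied constants below are independent of $\varepsilon$.

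\smallskip
\textbf{Step 1:} \emph{Choice of the time translation.} The functions $K_R(u(t))$ and $K_R(\tilde u(t))$ are continuous, have the same strict sign, and tend to zero. So their ranges on any half-line $[T,\infty)$ intersect. By Proposition \ref{prop:dichotomy}(i), we may therefore translate each solution in time so that
\begin{equation}\label{sync}
K_R(u(0))=K_R(\tilde u(0)),\qquad d(u(t))+d(\tilde u(t))\le\varepsilon e^{-e_0t}\quad(t\ge0).
\end{equation}
For $t\ge0$ put
\[
w(t)=\Pi u(t)-\Pi\tilde u(t),\qquad k(t)=K_R(u(t))-K_R(\tilde u(t)),\qquad N=\max_{t\ge0}\|w(t)\|.
\]
The maximum is attained because $w$ is continuous and tends to zero. It suffices to show that $N=0$, since then $u(0)$ and $\tilde u(0)$ differ by a phase.

\smallskip
\textbf{Step 2:} \emph{The linearized energy of $w$ is small.} For $|s|\le\tau$ and $f$ in a small fixed ball around $Q$, let $\Psi_s(f)=\Pi u_f(s)$, where $u_f$ is the solution with data $f$. By Lemma \ref{lem:local} and \eqref{Lip}, the maps $\Psi_s$ are $C^2$, with first and second derivatives bounded uniformly in $s$. Moreover,
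\begin{equation}\label{Psi}
\Psi_s(Q)=Q,\qquad S\circ\Psi_s=S,\qquad w(t+s)=\Psi_s(\Pi u(t))-\Psi_s(\Pi\tilde u(t))
\end{equation}
whenever $t,t+s\ge0$. Let $A=\Psi_\tau'(Q)$. Differentiating $S\circ\Psi_\tau=S$ twice at the critical point $Q$ gives $\Phi\circ A=\Phi$. By \eqref{gauge}, \eqref{sync} and \eqref{Psi}, $\|w(t+\tau)-Aw(t)\|\lesssim\varepsilon e^{-e_0t}N$. Hence
\[
|\Phi(w(t+\tau))-\Phi(w(t))|\lesssim\varepsilon e^{-e_0t}N^2.
\]
Summing over the times $t,t+\tau,t+2\tau,\dots$, we get $|\Phi(w(t))|\lesssim\varepsilon N^2$. Then \eqref{twopoint} yields
\begin{equation}\label{wk}
\|w(t)\|\lesssim|k(t)|+\sqrt\varepsilon\,N,\qquad t\ge0.
\end{equation}

\smallskip
\textbf{Step 3:} \emph{The virial identity between two zeros of $k$.} Suppose that $N=\|w(t_*)\|>0$. Since the maps $\Psi_{-s}$, $0\le s\le\tau$, are uniformly Lipschitz, \eqref{Psi} gives $\|w\|\gtrsim N$ on $[t_*,t_*+\tau]$. For small $\varepsilon$, \eqref{wk} then gives $|k|\gtrsim N$ on this interval.

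Let $(t_1,t_2)$ be the connected component of $\{t\ge0:k(t)\ne0\}$ that contains $[t_*,t_*+\tau]$. Because $k(0)=0$, it is an open interval and $k(t_1)=0$. Also, either $k(t_2)=0$ or $t_2=\infty$. With the convention $w(\infty)=0$, \eqref{wk} gives in both cases
\[
\|w(t_1)\|+\|w(t_2)\|\lesssim\sqrt\varepsilon\,N.
\]
Now $k$ has one sign on $(t_1,t_2)$, and $P_R$ is phase invariant and Lipschitz near $Q$. So \eqref{virial} implies
\[
N\lesssim\Big|\int_{t_1}^{t_2}k(t)\,dt\Big|=\Big|\big[P_R(\Pi u)-P_R(\Pi\tilde u)\big]_{t_1}^{t_2}\Big|\lesssim\|w(t_1)\|+\|w(t_2)\|\lesssim\sqrt\varepsilon\,N.
\]
For small $\varepsilon$ this is a contradiction. Hence $N=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
The scaling multiplies $M[u]$ by $\lambda^{-1}$, and multiplies $E[u]$ and $\|\nabla u_0\|_2^2$ by $\lambda$. By \eqref{ME} we may thus assume that $u_0\in\Sigma$. The cases (a), (b) and (c) become $u_0\in\Sigma^+$, $u_0\in\cO$ and $u_0\in\Sigma^-$, respectively.

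In case (b), $u=e^{i(t+\theta)}Q$ for some $\theta$. In case (c), $u$ is global because $\Sigma^-$ is bounded and invariant. In cases (a) and (c), suppose first that $u$ or its time reversal is trapped. By Proposition \ref{prop:unique}, that solution equals $Q^+$ or $Q^-$, respectively, up to a time translation and a phase rotation. If neither is trapped, Proposition \ref{prop:dichotomy}(ii) applies to both. Then $u$ blows up in finite time in both directions in case (a), and scatters in both directions in case (c). \qed

\end{document}
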